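# A permutation proof of undecidable membership in right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazachkov recently determined which right-angled Artin groups have decidable subgroup membership problem. His key result is that the group of a cycle of length $n\ge5$ contains a finitely generated free subgroup with undecidable membership. We give a short, elementary proof for all $n\ge 5$ at once. We list generators of the subgroup and construct one action of the ambient group on a set. This action shows both that the subgroup is free and that non-halting inputs give non-members.

## 1. Introduction

For a finite simple graph $\Gamma$, the right-angled Artin group $G(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. The *membership problem* asks whether a given word represents an element of a given finitely generated subgroup. Write $C_n$ for the cycle of length $n$. We give a new proof of the following theorem.

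**Theorem 1** (Kazachkov [5, Theorem 1.1]). *The following are equivalent:*

1. *the membership problem in $G(\Gamma)$ is decidable;*
2. *$\Gamma$ has no induced cycle of length at least $4$;*
3. *$G(\Gamma)$ is coherent.*

*Moreover, if $G(\Gamma)$ contains $G(C_n)$ for some $n\ge5$, then it contains a fixed finitely generated free subgroup with undecidable membership problem.*

### Previous work

Three parts of the theorem are older, and we quote them.

- Droms [2] proved that (2) and (3) are equivalent.
- Kapovich, Weidmann and Myasnikov [4, Corollary 1.3] proved that (2) implies (1).
- Mihailova [7] found a finitely generated subgroup of $G(C_4)=F_2\times F_2$ with undecidable membership problem.

What remained was the case of cycles of length $n\ge5$. Lohrey and Steinberg [6] asked about the pentagon, and Kazachkov settled all these cycles. After encoding a counter machine by arithmetic progressions, his proof takes six steps:

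- (a) glue a square complex from two planes and a family of cylinders;
- (b) compute its fundamental group;
- (c) use local isometries and convexity in CAT(0) cube complexes to embed this group and to control certain double cosets;
- (d) pass from double cosets to a subgroup of $G(C_5)$, using normal forms in HNN extensions;
- (e) prove that this subgroup is free by a separate analysis of paths;
- (f) repeat the construction with chains of cylinders for $n\ge6$.

Yang and Zhang [10, §§3.1–3.2] give a condensed account for the pentagon. They replace the convexity argument in (c) by the normal form theorem for right-angled Artin groups, and they retain (a), (b), (d) and a version of (e).

### What is new

We replace all of (a)–(f) by a short coset calculation and one permutation action (Theorem 3). The proof uses no complexes, no fundamental groups, and no normal forms in right-angled Artin groups or HNN extensions. From group theory it needs only the definitions of a free group and of a presentation. Freeness comes from the same formula as non-membership, and all $n\ge5$ are treated together. The only result quoted for these cycles is the undecidability of halting for two-counter machines.

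The plan of the reduction is Kazachkov's: elements such as $cb^{-q}$ represent arithmetic progressions, and the test words are $b^xeb^{-x}$. Our generators are a variant of his. The arithmetic encoding goes back to Minsky [8] and Conway [1]. Proving that words are distinct by making them act is van der Waerden's device [9], and our action is in the spirit of the canonical completion and retraction of Haglund and Wise [3]. No result of [3], [5], [9] or [10] is used.

## 2. Collatz maps

A *Collatz map* of modulus $m$ is a map $f:\mathbb Z\to\mathbb Z$ that fixes every multiple of $m$ and satisfies
$$
f(i+mt)=f(i)+q_it\qquad(0\le i<m,\ t\in\mathbb Z)
$$
for some positive integers $q_0,\dots,q_{m-1}$. In particular $q_0=m$. Its *halting set* is
$$
S=\{x\in\mathbb Z: f^{\nu}(x)=0\text{ for some }\nu\ge0\}.
$$
Note that $x\in S$ if and only if $f(x)\in S$, and that $0$ is the only multiple of $m$ in $S$.

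The next lemma is essentially Conway's theorem [1]. We include the standard proof, using a translate of the code in [5].

**Lemma 2.** *There is a Collatz map whose halting set is not recursive.*

*Proof.* A two-counter machine has configurations $(s,u,v)$, with a state $s\in\{0,\dots,M-1\}$ and counters $u,v\ge0$. State $0$ is the halting state. Every other state carries one instruction, acting on one of the counters, of one of two kinds:

- *increment:* add $1$ and go to state $s'$;
- *decrement:* if the counter is positive, subtract $1$ and go to state $s'$; otherwise go to state $s''$.

Minsky [8, Chapter 14] showed that some such machine has undecidable halting problem. Modify it to empty both counters before halting. Then no algorithm decides whether a given configuration leads to $(0,0,0)$.

Every integer is uniquely of the form $\langle s,y\rangle:=s+M(y-1)$ with $0\le s<M$ and $y\in\mathbb Z$. For $s\neq0$, let $p=2$ or $p=3$ according as the instruction at $s$ acts on the first or second counter. Define
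$$
f\langle s,y\rangle=
\begin{cases}
\langle 0,y\rangle & \text{if } s=0,\\
\langle s',py\rangle & \text{for an increment},\\
\langle s',y/p\rangle & \text{for a decrement, if } p\mid y,\\
\langle s'',y\rangle & \text{for a decrement, if } p\nmid y.
\end{cases}
$$
Put $m=6M$. Adding $m$ to $\langle s,y\rangle$ adds $6$ to $y$. This does not change which case applies, and it increases the value of $f$ by $m$, $mp$, $m/p$ or $m$, respectively. Multiples of $m$ have $s=0$ and are fixed. So $f$ is a Collatz map.

Encode $(s,u,v)$ as $\langle s,2^u3^v\rangle$. On codes, $f$ performs one step of the machine and fixes halted configurations. Only $(0,0,0)$ has code $0$. Hence a configuration leads to $(0,0,0)$ exactly when its code lies in $S$. ∎

## 3. The subgroup

Fix $n\ge5$ and put $k=n-4\geq 1$. Name the vertices of $C_n$, in cyclic order,
$$
a,\ b_0,\ b_1,\ \dots,\ b_k,\ d,\ e,
$$
and write $b=b_0$, $c=b_k$ and $G=G(C_n)$. The generator $e$ commutes with the subgroup $L=\langle a,d\rangle$.

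Let $f$ be any Collatz map, with $m$, $q_j$ and $S$ as above. Put $r_{jl}=1$ for $1\le l<k$, and $r_{jk}=q_j$. Define
$$
\begin{aligned}
z_{jl}&=a^j\,b_l\,b_{l-1}^{-r_{jl}}\,a^{-j} &&(0\le j<m,\ 1\le l\le k),\\
w_i&=b^i\,d\,b^{-f(i)}\,a^{-i} &&(1\le i<m).
\end{aligned}
$$
Let $V$ be the subgroup generated by all $z_{jl}$ and $w_i$, and let $H=\langle V,e\rangle$. For the pentagon, the first family is just $a^jcb^{-q_j}a^{-j}$.

**Theorem 3.** *The group $H$ is free on the elements $z_{jl}$, $w_i$ and $e$. For $x\in\mathbb Z$, the following are equivalent:*
$$
\text{(i) } x\in S;\qquad \text{(ii) } b^x\in VL;\qquad \text{(iii) } b^xeb^{-x}\in H.
$$

*Proof.*

### Step 1. (i) implies (ii), and (ii) implies (iii)

For $x\in\mathbb Z$ and $0\le j<m$, write $[x,j]$ for the coset $Va^jb^x$.

For $1\le l<k$, the group $V$ contains $z_{jl}^x=a^jb_l^xb_{l-1}^{-x}a^{-j}$, so $Va^jb_l^x=Va^jb_{l-1}^x$. Hence $[x,j]=Va^jb_{k-1}^x$. Since $c$ commutes with $b_{k-1}$ and $z_{jk}\in V$, we get
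$$
[x,j]\,c=Va^jc\,b_{k-1}^x=Va^jb_{k-1}^{x+q_j}=[x+q_j,\,j].
$$

For $1\le i<m$ we have $[i,0]\,d=[f(i),i]$, because $w_i\in V$. Multiply this on the right by $c^t$, which commutes with $d$. With $x=i+mt$, the result is
$$
[x,0]\,d=[f(x),i],\qquad\text{that is,}\qquad Vb^xd=Vb^{f(x)}a^i .
$$
So $Vb^xL=Vb^{f(x)}L$ for all $x\notin m\mathbb Z$. The same holds trivially for $x\in m\mathbb Z$. If $x\in S$, iteration gives $Vb^xL=VL$, which is (ii).

If $b^x=v\ell$ with $v\in V$ and $\ell\in L$, then $b^xeb^{-x}=vev^{-1}\in H$, which is (iii).

### Step 2. An action of $G$

We imitate the moves of the cosets $[x,j]$, carrying along an element of a free group as a record.

Let $F$ be the free group on letters $Z_{jl}$, $W_i$ and $E$, one for each listed generator of $H$. Put
$$
X=F\times\mathbb Z\times\{0,\dots,m-1\}.
$$
Call $(x,j)$ the *position* of the point $(g,x,j)$. Call a permutation of $X$ *equivariant* if it commutes with left multiplication by $F$ on the first coordinate. We go once around the cycle and assign to each vertex a permutation of $X$, acting on the right.

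**The vertices $a$ and $b$.** Put
$$
(g,x,j)\,a=(g,\,x,\,j+1 \bmod m),\qquad (g,x,j)\,b=(g,\,x+1,\,j).
$$
These permutations commute.

**The vertices $b_1,\dots,b_k$.** Let $1\le l\le k$. Suppose that $b_{l-1}$ is equivariant and moves each position $(x,j)$ to $(x+1,j)$, as $b_0$ does. Then every point of $X$ is uniquely of the form $(g,0,j)\,b_{l-1}^{\,t}$. Define
$$
b_l:\quad (g,0,j)\,b_{l-1}^{\,t}\ \longmapsto\ (gZ_{jl},0,j)\,b_{l-1}^{\,t+r_{jl}}. \tag{1}
$$
This is an equivariant permutation that commutes with $b_{l-1}$. It moves position $(x,j)$ to $(x+r_{jl},j)$. Since $r_{jl}=1$ for $l<k$, the recursion continues up to $c=b_k$, which moves position $(x,j)$ to $(x+q_j,j)$.

**The vertex $d$.** Consider the pairs
$$
\bigl\{\,(g,i,0)\,c^t,\ \ (gW_i,f(i),i)\,c^t\,\bigr\}\qquad(g\in F,\ 1\le i<m,\ t\in\mathbb Z). \tag{2}
$$
The two points have positions $(i+mt,\,0)$ and $(f(i)+q_it,\,i)$. Positions of the two kinds never coincide, because $i\ne0$. Either position determines $i$ and $t$, because $q_i>0$, and the point then determines $g$. So the pairs are disjoint.

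Let $d$ swap the two points of each pair and fix all other points. Since $c$ permutes the pairs, it commutes with $d$.

We record another description of the pairs. Put $x=i+mt$. As $c$ is equivariant, the points in (2) are $(g\alpha,x,0)$ and $(g\beta,f(x),i)$, where $\alpha,\beta\in F$ depend only on $x$. Put $\gamma_x=\alpha^{-1}\beta$. Then the pairs are exactly
$$
\bigl\{\,(g,x,0),\ \ (g\gamma_x,f(x),i)\,\bigr\}\qquad(g\in F,\ x\notin m\mathbb Z,\ i=x\bmod m). \tag{3}
$$

**The vertex $e$.** Define $E_x\in F$ by
$$
E_0=E,\qquad E_x=\gamma_xE_{f(x)}\gamma_x^{-1}\ \ \text{for }x\in S\setminus\{0\},\qquad E_x=1\ \ \text{for }x\notin S.
$$
The middle clause is a recursion on the number of steps that $x$ takes to reach $0$. Then
$$
E_x\gamma_x=\gamma_xE_{f(x)}\qquad\text{for all }x\notin m\mathbb Z. \tag{4}
$$
Indeed, for $x\in S$ this is the definition, and for $x\notin S$ we have $E_x=E_{f(x)}=1$. Put
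$$
(g,x,j)\,e=(gE_x,\,x,\,j).
$$
This permutation commutes with $a$, since $E_x$ does not depend on $j$. By (4), it sends the pair (3) indexed by $(g,x)$ to the pair indexed by $(gE_x,x)$. So it permutes the pairs, and therefore commutes with $d$.

We have checked all $n$ defining relations, so $G$ acts on $X$.

### Step 3. $H$ is free, and (iii) implies (i)

The definitions give
$$
\begin{aligned}
(g,0,0)\,z_{jl}&=(g,0,j)\,b_l\,b_{l-1}^{-r_{jl}}a^{-j}=(gZ_{jl},0,0) &&\text{by (1) with } t=0,\\
(g,0,0)\,w_i&=(g,i,0)\,d\,b^{-f(i)}a^{-i}=(gW_i,0,0) &&\text{by (2) with } t=0,\\
(g,0,0)\,e&=(gE,0,0).
\end{aligned}
$$
Let $\varphi:F\to H$ be the surjective homomorphism with $Z_{jl}\mapsto z_{jl}$, $W_i\mapsto w_i$ and $E\mapsto e$. The three formulas hold for every $g\in F$, so
$$
(1,0,0)\,\varphi(u)=(u,0,0)\qquad\text{for all }u\in F. \tag{5}
$$
Hence $\varphi$ is injective, and $H$ is free on the listed generators.

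Formula (5) also shows that no nontrivial element of $H$ fixes $(1,0,0)$. If $x\notin S$, then
$$
(1,0,0)\,b^xeb^{-x}=(E_x,0,0)=(1,0,0).
$$
The element $b^xeb^{-x}$ is nontrivial, since its exponent sum in $e$ is $1$. So it does not lie in $H$. ∎

## 4. Proof of Theorem 1

Apply Theorem 3 to the map of Lemma 2. For each $n\ge5$, this gives a fixed finitely generated free subgroup $H\le G(C_n)$ such that no algorithm decides, given $x\in\mathbb Z$, whether $b^xeb^{-x}\in H$.

Let $\iota:G(C_n)\to G(\Gamma)$ be any embedding. It is computed on words by substituting a fixed word for each generator, and $g\in H$ if and only if $\iota(g)\in\iota(H)$. So $\iota(H)$ is a finitely generated free subgroup of $G(\Gamma)$ with undecidable membership problem. This proves the last assertion of the theorem.

Now suppose that $\Gamma$ has an induced cycle $C_n$ with $n\ge4$. The natural map $G(C_n)\to G(\Gamma)$ is injective, because killing the other vertices gives a left inverse. For $n\ge5$, the previous paragraph gives a fixed finitely generated subgroup of $G(\Gamma)$ with undecidable membership problem. For $n=4$, the same argument applies to Mihailova's subgroup [7]. Thus condition (1) of Theorem 1 implies condition (2). The converse is [4, Corollary 1.3], and conditions (2) and (3) are equivalent by [2]. ∎

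**Remark.** Theorem 3 also gives the sharper statements of [5]. Membership in $H$ is undecidable already for the words $b^xeb^{-x}$, as in [5, Theorems 1.5 and 7.2]. For $n=5$, the free group $V$ lies in the group of the path $a,b,c,d$, and it is undecidable whether $b^x\in V\langle a,d\rangle$, as in [5, Theorem 1.4]. The undecidability results of [5] for mapping class groups come from embeddings of $G(C_5)$, so they follow as before.
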